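\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\del}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ds}[1]{\slashed{#1}}

\title{\bf Uniqueness of the Off-shell Effective Action in Matrix Theory:
Many Bodies, Non-commuting Backgrounds and Nine Supersymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

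\begin{abstract}
Kazama and Muramatsu showed that, once the quantum-corrected supersymmetry
(SUSY) transformation is given, the Ward identity fixes the off-shell
effective action of a single probe D-particle. They did so first at one loop
at order 4, and then to all orders assuming $SO(9)$ invariance. We prove
uniqueness to all orders for any number of D-particles, and for separated
clusters carrying arbitrary non-commuting matrix backgrounds. Neither $SO(9)$
nor CPT is used. Any nine of the sixteen supersymmetries suffice, whereas
eight can fail already at one loop at order 4. These results follow from a
complete classification of the local off-shell invariants of the tree-level
transformations for every compact gauge group. For D-particles on scattering
trajectories we also dispense with the derivative expansion, assuming instead
that the interaction kernels are integrable in time.
\end{abstract}

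\section{Introduction}

How much of the dynamics of Matrix theory \cite{bfss} is dictated by its
sixteen supersymmetries? Non-renormalization theorems for the leading terms of
the effective action \cite{pss,hks,ss} suggest that a great deal is. Off shell
the question is harder. The SUSY algebra does not close, and the transformation
laws acquire quantum corrections together with the action.

Kazama and Muramatsu studied this problem for the source-probe configuration.
They derived the Ward identity $\delta_\ep\Ga=0$ and computed $\delta_\ep$ and
$\Ga$ at one loop at order 4 in the derivative expansion \cite{km1}. In
\cite{km2} they showed, by enumerating all $SO(9)$ and CPT invariant structures
with the help of computer algebra, that $\delta_\ep$ determines $\Ga$ at this
order. In \cite{km3} they extended the uniqueness to all orders. That theorem
concerns one probe, uses all sixteen supersymmetries, assumes $SO(9)$
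invariance and works within the derivative expansion. It is the strongest
result of this kind known to us, and the multi-body case was left there as an
open problem.

Related work addresses the different question of how $\delta_\ep$ and $\Ga$ may
be deformed together. This was answered for one D-particle through order 4 in
\cite{km4}, and has been examined at the lowest order for the IIB matrix model
in \cite{mura}. Infinitesimal on-shell deformations of maximal super Yang--Mills
theory are classified in \cite{def}.

The purpose of this article is to remove the four restrictions of \cite{km3}.
\begin{enumerate}
\item \emph{Backgrounds.} Uniqueness holds for any number of D-particles. It
also holds for clusters whose internal fields are arbitrary non-commuting
matrices.
\item \emph{Bosonic symmetries.} Rotational and discrete symmetries are not
needed. If all sixteen supersymmetries are imposed, gauge invariance and
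time-translation invariance are not needed either.
\item \emph{Number of supersymmetries.} Any nine linearly independent real
supercharges suffice. The number nine cannot be lowered.
\item \emph{Derivative expansion.} For D-particles on scattering trajectories,
locality can be replaced by integrability of the interaction kernels.
\end{enumerate}
As in \cite{km2,km3}, the corrected transformation $\delta_\ep$ is an input,
but its explicit form is never used.

We take from \cite{km3} the idea of applying the anticommutator of two
tree-level transformations to an invariant. What we add is to regard the
non-closing part of this anticommutator as a linear symmetry of the fermions,
and to study the Lie algebra that it generates. Repeated commutators act on
fermions of different frequency with different weights. They therefore constrain
each fermionic leg of a vertex separately, and this is what removes the
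dependence on the number of bodies. The threshold of nine comes from the Hopf
fibration $S^{15}\to S^8$.

In Sec.~2 we fix conventions and record the closure relation. Sec.~3 contains
the classification of invariants, the uniqueness theorem, the counterexample
with eight supercharges and the non-local extension. Sec.~4 discusses the scope
of the results. The required spinor algebra is proved in the Appendix.

\section{Preliminaries}

Let $G\subset U(N)$ be compact and connected. We split its space of hermitian
generators into the centre and the simple factors,
$\fg=\fz\oplus\fg_1\oplus\dots\oplus\fg_s$. The fields $A$, $X^m$
$(m=1,\dots,9)$ and $\Theta_\alpha$ $(\alpha=1,\dots,16)$ take values in $\fg$.
We use the Euclidean conventions of \cite{km2}, with the fields rescaled so that
the action is $g^{-2}S_0$:
\begin{align}
S_0&=\int d\tau\,\Tr\Big(\frac12(\nabla X^m)^2-\frac14[X^m,X^n]^2
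 +\frac12\Theta\cD\Theta\Big),\\
\nabla&=\del-i\ad A,\qquad Y_m=\ad X_m,\qquad \cD=\nabla-\ga^mY_m .
\end{align}
Here $\del=d/d\tau$, the $\ga^m$ are real and symmetric, and
$\ds a=a_m\ga^m$. It is convenient to take the SUSY parameter $\ep\in\R^{16}$ to
be commuting. The tree-level transformation is then the odd derivation
\begin{equation}
\begin{gathered}
Q_\ep A=\ep\Theta,\qquad Q_\ep X^m=-i\ep\ga^m\Theta,\\
Q_\ep\Theta=i\Big(\nabla X_m\,\ga^m+\frac12[X_m,X_n]\ga^{mn}\Big)\ep .
\end{gathered}
\label{Q}
\end{equation}
The components of $X^m$ and $\Theta$ along an orthonormal basis of $\fz$ are
denoted by $r_I^m$ and $\theta_I$.

The source-probe system corresponds to $G=U(1)$, and $k$ separated D-particles
to $G=U(1)^k$. For $G=U(N_1)\times\dots\times U(N_k)$ we have block-diagonal
backgrounds with arbitrary matrices inside each block. These describe $k$
separated clusters, as in \cite{tvr}, whose effective action arises from
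integrating out the off-diagonal blocks.

\paragraph{Local functionals.}
A local functional is $\Ga=\int d\tau\,\cL$, where $\cL$ is an even polynomial
in $\Theta$ and finitely many of its derivatives. Its coefficients are smooth
complex functions of $\tau$, $A$, $X$ and finitely many derivatives of $A$ and
$X$, defined on a connected open set of these variables. Inverse powers of
separations are therefore allowed. We write $\Ga=0$ when all Euler--Lagrange
derivatives of $\cL$ vanish. Local transformations of the fields act on
functionals in this sense, and so do their commutators \cite{olver}.

Two kinds of invariants of (\ref{Q}) are evident. One is $S_0[\fg_i]$, the
classical action of a simple factor. The other is
\begin{equation}
S_\kappa=\frac12\int d\tau\,\big(\theta_I\,\kappa_{IJ}(\del)\,\theta_J
 -r^m_I\,\kappa_{IJ}(\del)\,\dot r^m_J\big),\qquad
\kappa_{IJ}(\del)=-\kappa_{JI}(-\del),
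\label{Skappa}
\end{equation}
where the $\kappa_{IJ}$ are polynomials with constant coefficients. The
variations of its two terms cancel after integration by parts. We call
$\sum_ic_iS_0[\fg_i]+S_\kappa$, with constant $c_i$, a \emph{standard
invariant}.

\paragraph{Order and dimension.}
We assign order 1 to $\del$. The central components of $A,X,\Theta$ have orders
$0,0,\frac12$, and the remaining components have orders $1,1,\frac32$. For
D-particles this is the order used in \cite{km2}. For clusters it organizes the
expansion in slow motion and in size over separation. The operator $Q_\ep$
raises the order by exactly $\frac12$. The mass dimensions are
$[\del]=[A]=[X]=1$, $[\Theta]=\frac32$ and $[g^2]=3$. Hence the $\ell$-loop
Lagrangian, which multiplies $g^{2\ell-2}$, has dimension $4-3\ell$.

\paragraph{Closure.}
Define
\begin{equation}
\nu^m(\ep)=\ep\ga^m\ep,\qquad
M_\ep=\frac12\big(|\ep|^2+\ds\nu(\ep)\big)-\ep\ep^T .
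\label{Meps}
\end{equation}
For a constant symmetric $16\times16$ matrix $M$, let $\cK_M$ be the even
transformation
\begin{equation}
\cK_M\Theta=M\cD\Theta,\qquad \cK_MA=\cK_MX^m=0 .
\end{equation}
The familiar closure relation, rederived in the Appendix, reads
\begin{equation}
Q_\ep^2=|\ep|^2\del+\delta_\Lambda-\cK_{M_\ep},\qquad
\Lambda=-|\ep|^2A+i\nu^mX_m .
\label{closure}
\end{equation}
Here $\delta_\Lambda$ is the gauge transformation
$\delta_\Lambda A=\nabla\Lambda$, $\delta_\Lambda X=i[\Lambda,X]$,
$\delta_\Lambda\Theta=i[\Lambda,\Theta]$. For $|\ep|=1$ the matrix $M_\ep$ is an
orthogonal projector of rank 7.

\section{Analysis of the SUSY Ward identity}

\subsection{Strategy}

At the lowest loop order at which two solutions of the Ward identity differ,
their difference is annihilated by $Q_\ep$. The main task is thus to find all
tree-level invariants.

\begin{theorem}\label{T1}
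Let $W$ be a real subspace of $\R^{16}$, and let $\Ga$ be a local functional
with $Q_\ep\Ga=0$ for all $\ep\in W$. Suppose that either
\begin{itemize}
\item[(a)] $\dim W\ge9$, and $\Ga$ is gauge invariant and has no explicit
$\tau$-dependence; or
\item[(b)] $W=\R^{16}$.
\end{itemize}
Then $\Ga$ is a standard invariant. In particular, for simple $G$ it is a
constant multiple of $S_0$.
\end{theorem}

Both hypotheses imply
\begin{equation}
\cK_M\Ga=0\qquad\text{for all }M\in\cM,
\label{KM}
\end{equation}
for a suitable set $\cM$ of real symmetric matrices. In case (a) the first two
terms of (\ref{closure}) annihilate $\Ga$; by the Noether identity, gauge
invariance extends to field-dependent parameters. We then take
\[
\cM=\{M_\ep:\ \ep\in W,\ |\ep|=1\}.
\]
In case (b), since (\ref{closure}) is quadratic in $\ep$, we may replace
$\ep\ep^T$ by any symmetric matrix $B$. For $B=\ga^{mnpq}$ we have
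$\tr B=\tr(B\ga^l)=0$. The translation and the gauge transformation drop out,
leaving $B_{\alpha\beta}Q_\alpha Q_\beta=\cK_B$. We then take
\[
\cM=\{\tfrac12\ga^{mnpq}:\ m<n<p<q\}.
\]
In both cases each $M\in\cM$ has two eigenvalues differing by 1, so that
\begin{equation}
(\ad M)^3=\ad M .
\label{ad3}
\end{equation}

Write $\Ga=\sum_n\Ga_n$, where $\Ga_n$ contains $n$ fermions. Unlike the Ward
identity, (\ref{KM}) holds for each $\Ga_n$ separately. We use it first for
$n\ge4$ and then for $n=2$. What is left will be removed by $Q_\ep\Ga=0$ itself.

\subsection{Two algebraic lemmas}

Let $Z\subset\R^{16}$ be the common kernel of the matrices in $\cM$, and let
$\Pi$ be the orthogonal projector onto $Z^\perp$. Thus $M=\Pi M\Pi$ for
$M\in\cM$. The first lemma is proved in the Appendix.

\begin{lemma}\label{L1}
In both cases of Theorem \ref{T1} the following hold.
\begin{itemize}
\item[(i)] Either $Z=0$, or $Z=\R u$ for a unit spinor $u$ and
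$W=\{\ds a u:a\in\R^9\}$. In the latter case $\nu=\nu(u)$ is a unit vector and
$\ds\nu u=u$.
\item[(ii)] If a subspace $U\subset\C^{16}$ is preserved by all $M\in\cM$, and
these matrices commute on $U$, then $U\subset Z_\C$.
\item[(iii)] If complex matrices $R,R'$ satisfy $RM=MR'$ for all $M\in\cM$,
then $R\Pi=\Pi R'=\lambda\Pi$ for some $\lambda\in\C$.
\item[(iv)] Let $\sigma=a_0+\ds a$ with complex $a_0,a_m$. If $\Pi\sigma\Pi=0$,
then $\sigma=0$. If $\Pi\sigma W=0$, then $\sigma=0$ when $Z=0$, and $\sigma$ is
a multiple of $1+\ds\nu$ when $Z=\R u$.
\end{itemize}
\end{lemma}

We decompose the fermion as
\[
\Theta=\chi+\psi\,u,\qquad \chi=\Pi\Theta .
\]
The component $\psi$ is present only in the exceptional case $Z\neq0$. A reader
interested only in sixteen supersymmetries may set $\Pi=1$ and $\psi=0$
throughout.

The second lemma separates the legs of a vertex. For a tensor with $n$ spinor
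indices, $M^{(i)}$ denotes the action of $M$ on the $i$-th one.

\begin{lemma}\label{L2}
Let $\omega_1,\dots,\omega_n$ be real numbers whose squares are non-zero and
distinct. If $t\in(\C^{16}\otimes\fg_\C)^{\otimes n}$ satisfies
\begin{equation}
\sum_{i=1}^n\omega_iM^{(i)}\,t=0\qquad\text{for all }M\in\cM,
\label{legs}
\end{equation}
then $t\in(Z_\C\otimes\fg_\C)^{\otimes n}$.
\end{lemma}

\begin{proof}
The operators annihilating $t$ form a Lie algebra. Commute the operator in
(\ref{legs}) $2l+1$ times with the corresponding operator for $M'\in\cM$. By
(\ref{ad3}) this gives
\[
\sum_i\omega_i^{2l+2}\,[M',M]^{(i)}\,t=0,\qquad l=0,1,\dots,n-1 .
\]
The Vandermonde matrix of the $\omega_i^2$ is invertible. Hence
$[M',M]^{(i)}t=0$ for each $i$ separately.

Let $U_i\subset\C^{16}$ be the space of spinors obtained by contracting all
indices of $t$, other than the $i$-th spinor index, with arbitrary tensors. We
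have just shown that $[M',M]U_i=0$. Moreover (\ref{legs}) gives
$M^{(i)}t=-\omega_i^{-1}\sum_{j\ne i}\omega_jM^{(j)}t$, so $MU_i\subset U_i$.
By Lemma \ref{L1}(ii), $U_i\subset Z_\C$.
\end{proof}

\subsection{Terms with four or more fermions}

We claim that $\Ga_n$ is independent of $\chi$ for $n\ge4$. Let $\Ga_{n,j}$ be
its part of degree $j$ in $\chi$. Take the largest $j$ with $\Ga_{n,j}\neq0$,
and suppose that $j\ge1$.

The transformation $\cK_M$ leaves $\psi$ fixed. It is the sum of
$\delta\chi=M\cD\chi$, which preserves $j$, and $\delta\chi=M\cD(\psi u)$, which
lowers $j$ by one. Since $j$ is maximal, $\Ga_{n,j}$ is invariant under
\begin{equation}
\delta\Theta=M\cD\Pi\Theta=M\dot\Theta+(\text{terms without }\del).
\label{top}
\end{equation}

On a fixed bosonic background, $\Ga_{n,j}$ is an alternating $n$-linear form in
commuting test spinors $\xi_1,\dots,\xi_n$ of compact support. After integrating
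all derivatives off $\xi_n$, it becomes
\begin{equation}
\Ga_{n,j}(\xi_1,\dots,\xi_n)=\int d\tau\;
 C(\del_1,\dots,\del_{n-1})\cdot\xi_1\otimes\dots\otimes\xi_n ,
\end{equation}
where $\del_i$ acts on $\xi_i$. The tensor-valued polynomial $C$ is non-zero,
and its coefficients are local functions of the bosons. Let $t$ be its
homogeneous part of highest degree $d$. We regard $t$ as a polynomial on the
hyperplane $\omega_1+\dots+\omega_n=0$.

For $\omega$ on this hyperplane, take
$\xi_i=f(\tau)e^{i\lambda\omega_i\tau}w_i$ with constant $w_i$ and a real bump
function $f\ge0$. The exponentials cancel, so the variation of $\Ga_{n,j}$ under
(\ref{top}) is a polynomial in $\lambda$. Its term of degree $d+1$ is
\begin{equation}
(i\lambda)^{d+1}\int d\tau\,f^n\,
\Big(\sum_i\omega_iM^{(i)}t(\omega)\Big)\cdot w_1\otimes\dots\otimes w_n .
\end{equation}
This vanishes for all $f$, all $w_i$ and all backgrounds. Hence $t(\omega)$
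satisfies (\ref{legs}) at every point of the domain.

For $n\ge3$, none of the linear forms $\omega_i$ and $\omega_i\pm\omega_{i'}$
$(i\ne i')$ vanishes identically on the hyperplane. Lemma \ref{L2} therefore
applies for a dense set of $\omega$, and all spinor indices of $t$ lie in
$Z_\C$. But every component of $t$ has $j\ge1$ indices in $Z^\perp$. So $t=0$,
a contradiction. This proves the claim.

\subsection{Terms with two fermions}

For $n=2$ we have $\omega_1^2=\omega_2^2$, and a different argument is needed.
Write
\[
\Ga_2=\frac12\int d\tau\,\Tr\,\Theta F\Theta,\qquad F^\dagger=-F .
\]
Here $F$ is a differential operator whose coefficients are local in the bosons,
and $\dagger$ is the formal transpose. Note that $\cD^\dagger=-\cD$. The
variation $\cK_M\Ga_2=\int\Tr\,\Theta FM\cD\Theta$ vanishes precisely when
$FM\cD$ is symmetric, that is,
\begin{equation}
FM\cD=\cD MF\qquad\text{for all }M\in\cM .
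\label{FMD}
\end{equation}

We solve this in the associative algebra of formal pseudo-differential operators
$\sum_{j\le d}b_j\del^j$ \cite{dickey}. Its product is defined by
$\del^jb=\sum_{l\ge0}\binom jl b^{(l)}\del^{j-l}$ for all integers $j$. The
operators $\cD$ and $\nabla$ have leading term $\del$. They are thus invertible,
and each coefficient of the inverse is a local function.

With $R=\cD^{-1}F$ and $R'=F\cD^{-1}$, equation (\ref{FMD}) says $RM=MR'$.
Since $M$ is constant, Lemma \ref{L1}(iii) applies to each coefficient of
$\del^j$ and each matrix element in $\fg$. It gives $R\Pi=\Pi R'=\rho\Pi$, where
$\rho$ is a pseudo-differential operator with no spinor indices. Equivalently,
\begin{equation}
F\Pi=\cD\rho\,\Pi,\qquad \Pi F=\Pi\,\rho\cD .
\label{Frho}
\end{equation}
Comparing the two resulting expressions for $\Pi F\Pi$, we find
$\Pi\big([\nabla,\rho]-\ga^m[Y_m,\rho]\big)\Pi=0$. By Lemma \ref{L1}(iv),
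\begin{equation}
[\nabla,\rho]=0,\qquad [Y_m,\rho]=0 .
\label{comm}
\end{equation}

Expand $\rho=\sum_{j\le d}\rho_j\nabla^j$. The first equation in (\ref{comm})
becomes
\begin{equation}
\del\rho_j=i[\ad A,\rho_j].
\label{covconst}
\end{equation}
Suppose that $\rho_j$ depends on the fields, and let $\phi^{(l)}$, $l\ge0$, be a
derivative of highest order on which it depends. Then $\phi^{(l+1)}$ occurs on
the left of (\ref{covconst}) with a non-zero coefficient and does not occur on
the right. This is impossible, so $\rho_j$ is independent of the fields.
Differentiating (\ref{covconst}) with respect to $A$ now shows that $\rho_j$
commutes with $\ad\fg$, and then (\ref{covconst}) shows that it is constant.

The simple factors are inequivalent non-trivial irreducible representations of
$\fg$. By Schur's lemma, $\rho$ is block diagonal. On $\fz$ it is a constant
coefficient operator $\rho_\fz(\del)$. On $\fg_i$ it is
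$\sum_jc_{ij}\nabla^j$ with scalars $c_{ij}$.

Suppose that $c_{ij}\ne0$ for some $j\neq0$, and take the largest such $j$. The
leading term of $[\rho,Y_m]$ on $\fg_i$ is then
\[
j\,c_{ij}\,\ad(\nabla X_m)\,\nabla^{j-1}.
\]
It does not vanish, because $\nabla X_m$ ranges over an open set. This
contradicts (\ref{comm}). Hence $\rho$ is a constant $c_i$ on $\fg_i$.

On the centre, (\ref{Frho}) gives $\Pi F\Pi=\Pi\,\rho_\fz(\del)\del$. Therefore
$\kappa=\rho_\fz(\del)\del$ is a polynomial with $\kappa^\dagger=-\kappa$. We
conclude that $\rho\cD=\cD\rho$ is the fermion kernel of the standard invariant
with these $c_i$ and $\kappa$. By (\ref{Frho}), $F-\rho\cD$ is annihilated by
$\Pi$ on both sides. Together with Sec.~3.3, this shows that
\begin{equation}
\Ga'=\Ga-\sum_ic_iS_0[\fg_i]-S_\kappa
\end{equation}
is independent of $\chi$.

\subsection{The remaining terms}

It remains to show that $\Ga'=0$. Let $J_0$, $J_m$ and $E$ be its functional
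derivatives with respect to $A$, $X^m$ and $\psi$. They do not depend on $\chi$.
Invariance under $Q_\ep$ reads
\begin{equation}
\int d\tau\,\Tr\Big(\ep\,(J_0-i\ds J)\,\Theta+(Q_\ep\psi)\,E\Big)=0,
\qquad\ep\in W .
\label{rest}
\end{equation}
Since $Q_\ep\psi$ contains no fermions, the derivative with respect to $\chi$
gives $\Pi(J_0-i\ds J)W=0$. We apply Lemma \ref{L1}(iv) to each component in
$\fg$ and each monomial in $\psi$ and its derivatives. If $Z=0$, it gives
$J_0=J_m=0$, and we are done.

If $Z=\R u$, it gives
\begin{equation}
J_0-i\ds J=J_0(1+\ds\nu),\qquad\text{that is,}\quad J_m=i\nu_mJ_0 .
\label{JJ}
\end{equation}
Take $\ep=\ds au$ with a unit vector $a\perp\nu$. Then $(1+\ds\nu)\ep=0$, so the
first term of (\ref{rest}) drops out. Using $u\ga^m\ds au=a^m$ and
$u\ga^{mn}\ds au=\nu^ma^n-\nu^na^m$, we obtain
\begin{equation}
Q_\ep\psi=i(\nabla+\nu^mY_m)(a\cdot X).
\end{equation}
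By (\ref{JJ}), $a^mJ_m=0$. Functional derivatives commute, so $E$ does not
depend on $a\cdot X$. Varying (\ref{rest}) with respect to $a\cdot X$ therefore
yields
\[
(\nabla+\nu^mY_m)E=0 .
\]
The highest-derivative argument used for (\ref{covconst}) shows that $E$ does
not depend on $\psi$. Since $E$ is Grassmann odd, $E=0$.

It follows that $J_0$ does not depend on $\psi$ either. Finally take
$\ep=u=\ds\nu u\in W$. Then (\ref{rest}) becomes $2\int\Tr\psi J_0=0$, so
$J_0=0$, and $J_m=0$ by (\ref{JJ}). This completes the proof of
Theorem~\ref{T1}.\qed

\subsection{Solution of the Ward identity}

Consider expansions
\begin{equation}
\delta_\ep=Q_\ep+\sum_{\ell\ge1}g^{2\ell}\delta_\ep^{(\ell)},\qquad
\Ga=\sum_{\ell\ge0}g^{2\ell-2}\,\Ga^{(\ell)} .
\end{equation}
Each $\delta^{(\ell)}_\ep$ and each $\Ga^{(\ell)}$ is a formal series in the
order, with local terms. The Lagrangian of $\Ga^{(\ell)}$ has dimension
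$4-3\ell$.

\begin{theorem}\label{T2}
Let $G$ be arbitrary, and let $\delta_\ep$ be given for $\ep$ in a real subspace
$W$ with $\dim W\ge9$. Then the Ward identity $\delta_\ep\Ga=0$, $\ep\in W$, has
at most one gauge-invariant, time-translation invariant solution with a
prescribed tree-level term. If $W=\R^{16}$, it has at most one solution with a
prescribed tree-level term even when these two invariances are not required.
\end{theorem}

\begin{proof}
Suppose that two solutions first differ at loop order $\ell\ge1$, by
$\Delta\Ga^{(\ell)}$. Subtracting their Ward identities gives
$Q_\ep\Delta\Ga^{(\ell)}=0$. Since $Q_\ep$ is homogeneous in the order, each
term of the series $\Delta\Ga^{(\ell)}$ is separately invariant. By
Theorem~\ref{T1} it is a standard invariant.

The Lagrangian of $S_0[\fg_i]$ has dimension 4. The part of $S_\kappa$ with
$\kappa\propto\del^j$ has dimension $3+j\ge3$. Neither can occur in
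$\Delta\Ga^{(\ell)}$, whose dimension is $4-3\ell\le1$. Hence
$\Delta\Ga^{(\ell)}=0$, a contradiction.
\end{proof}

The result of \cite{km2} is the case $G=U(1)$, $W=\R^{16}$, $\ell=1$ at order 4.
The theorem of \cite{km3} is the $SO(9)$-invariant case with $G=U(1)$ and
$W=\R^{16}$.

Dimensional analysis was used only to exclude the standard invariants. If other
scales are present, such as the positions of several fixed sources, one may
instead require that loop corrections to the equations of motion decay at large
separation. Standard invariants do not decay, so uniqueness still follows.

Some such condition is necessary even with $SO(9)$ symmetry. The choice
$\kappa=-\del^3$ in (\ref{Skappa}) gives the invariant
$\frac12\int(\ddot r^2+\dot\theta\ddot\theta)$. The proposition in \cite{km3}
that the tree-level action is the only invariant should accordingly be read with
dimensional analysis understood. The uniqueness theorem proved there is not
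affected.

\subsection{Eight supersymmetries do not suffice}

Take $G=U(1)$ and $W=\{\ep:\ga^9\ep=\ep\}$, which has dimension 8. Let
$Q_1,\dots,Q_8$ correspond to an orthonormal basis $\ep_a$ of $W$. Put
$y=(r^1,\dots,r^8)$ and $\theta_-=\frac12(1-\ga^9)\theta$. These fields transform
among themselves:
\[
Q_\ep y^i=-i\ep\ga^i\theta_-,\qquad Q_\ep\theta_-=i\dot y^i\ga^i\ep .
\]
For $\ep\in W$ the image of $M_\ep$ lies in $W$, so $\cK_{M_\ep}$ does not act on
them. By (\ref{closure}), $\{Q_a,Q_b\}=2\delta_{ab}\del$ holds off shell on
$(y,\theta_-)$. This is the known eight-supercharge multiplet of \cite{gps}.

It follows that each $Q_a$ turns the integrand of
\begin{equation}
\Ga_*=\int d\tau\;Q_1Q_2\cdots Q_8\,|y|^{-3}\qquad(y\neq0)
\end{equation}
into a total derivative. To see that $\Ga_*\neq0$, evaluate the integrand on
constant fields. There $Q_a$ acts as $-i(\ep_a\ga^i\theta_-)\,\del/\del y^i$.
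The $8\times8$ block of $\ga^ik_i$ connecting the two eigenspaces of $\ga^9$ is
$|k|$ times an orthogonal matrix, so its determinant is $\pm|k|^8$. In eight
dimensions $\triangle|y|^p=p(p+6)|y|^{p-2}$. The integrand therefore reduces to
\begin{equation}
\pm\big(\triangle^4|y|^{-3}\big)\prod_{b=1}^8\theta_{-,b}
=\pm\frac{8505}{|y|^{11}}\prod_{b=1}^8\theta_{-,b}\,,
\end{equation}
whose derivative with respect to $\theta_-$ is non-zero.

The Lagrangian of $\Ga_*$ has order 4 and dimension 1. It can thus be added to
any solution of the one-loop Ward identity for these eight supercharges. The
bound $\dim W\ge9$ is sharp, and uniqueness fails at the very order studied in
\cite{km2}.

\subsection{Beyond the derivative expansion}

A derivative expansion cannot detect terms that are exponentially small in the
velocity. We now show that for D-particles such terms are fixed as well. Let
$G=U(1)^k$, and consider functionals of $r_I$ and $\theta_I$.

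Let $\cB$ be the space of smooth functions of $\tau\in\R$ that are bounded
together with all their derivatives. We consider trajectories with
$\dot r\in\cB$, topologized by $|r(0)|$ and the supremum norms of
$\dot r,\ddot r,\dots$, and we fix an open set of them. An example is the set of
scattering trajectories, for which all separations exceed $c(1+|\tau|)$ for some
$c>0$.

A functional is now a sequence of alternating forms
$\Ga_n[r](\xi_1,\dots,\xi_n)$, with $n$ even, on spinors with components in
$\cB$. We require these to be jointly smooth in $r$ and the $\xi_i$. The
transformations $Q_\ep$, $\del$ and $\cK_M$ are linear vector fields on this
space of fields, so (\ref{closure}) holds on such functionals.

We call $\Ga$ \emph{short-ranged} if, for each $r$ and each $n\ge2$, the form
$\Ga_n[r]$ is a finite sum of terms
\begin{equation}
\int d\mu(\tau_1,\dots,\tau_n)\cdot
 \xi_1^{(l_1)}(\tau_1)\otimes\dots\otimes\xi_n^{(l_n)}(\tau_n),
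\label{short}
\end{equation}
where $\mu$ is a finite tensor-valued measure. Its dependence on the trajectory
may be completely non-local. Local interactions such as
$\int\ddot\theta\dot\theta/r^5$ are short-ranged on scattering trajectories. The
free action is not.

\begin{theorem}\label{T3}
Let $\Ga$ be short-ranged and time-translation invariant. Suppose that
$Q_\ep\Ga=0$ for all $\ep$ in a real subspace $W$ with $\dim W\ge9$. Then
$\Ga_n=0$ for $n\ge2$, and $\Ga_0$ is stationary under every variation
$\delta r\in\cB$.
\end{theorem}

\begin{proof}
Equation (\ref{KM}) holds as in case (a). Fix $r$ and $n\ge2$, and evaluate
$\Ga_n[r]$ on plane waves $e^{i\omega_i\tau}$. By (\ref{short}), the result
$\hat\Ga_n(\omega)$ is a continuous tensor-valued function on $\R^n$. It
determines $\Ga_n[r]$ on compactly supported spinors by Fourier inversion. It
then determines $\Ga_n[r]$ on all of $\cB$, by inserting cutoffs and using
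dominated convergence.

Equation (\ref{KM}) says that $\hat\Ga_n(\omega)$ satisfies (\ref{legs}). The
frequencies are now unconstrained, so Lemma \ref{L2} applies on a dense set even
for $n=2$. By continuity, $\Ga$ is independent of $\chi$.

The terms of $Q_\ep\Ga=0$ linear in $\chi$ then state that every $\Ga_n$,
including $\Ga_0$, is stationary under $\delta r^m_I=\ep\ga^m\chi_I$. The
vectors $(\ep\ga^mw)_m$ with $\ep\in W$ and $w\in Z^\perp$ span $\R^9$. Indeed, a
vector $a$ orthogonal to all of them satisfies $\Pi\ds aW=0$, and so vanishes by
Lemma \ref{L1}(iv). Thus every $\Ga_n$ is stationary under all
$\delta r\in\cB$. If $Z=0$, the proof is complete.

If $Z=\R u$, only the variation of $\psi$ remains in $Q_\ep\Ga$. For
$\ep=\ds au$ it is $Q_\ep\psi_I=i\,a\cdot\dot r_I$. Hence
\[
\Ga_n[r]\big((a\cdot\dot r)\,u,\xi_2,\dots,\xi_n\big)=0
\]
for all $r$. Differentiate this along $\delta r_I=a\,h_I(\tau)$, with
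$h_I\in\cB$ and $|a|=1$. Since $\Ga_n$ is stationary, we get
$\Ga_n[r](\dot h\,u,\xi_2,\dots,\xi_n)=0$. Choosing plane waves for $h_I$ gives
$\omega_1\hat\Ga_n(\omega)=0$. By continuity $\hat\Ga_n=0$.
\end{proof}

Suppose now that two solutions of the Ward identity differ, at each loop order,
by a short-ranged and time-translation invariant functional. Suppose also that
the corrected variations $\delta^{(\ell)}_\ep r$ take values in $\cB$. The lowest
term of the difference obeys Theorem \ref{T3}. It is therefore annihilated by
the full $\delta_\ep$, and can be dropped. Repeating this at each loop order
shows that the two solutions have identical equations of motion. No expansion in
derivatives has been made.

\section{Discussions}

The uniqueness found in \cite{km2,km3} is not a consequence of the small number
of $SO(9)$ structures available to one probe. It persists for many bodies and
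for non-commuting backgrounds, where the number of structures grows without
bound. Its origin is the term $\cK_M$ in the closure relation, whose repeated
commutators impose infinitely many conditions on an off-shell invariant.

Theorem \ref{T1} is compatible with the existence of many on-shell invariants
\cite{def}. It says that every non-standard one must be accompanied by a
correction to the transformation law. In the gauge-invariant setting, the
parameters $\ep$ for which no correction is needed span at most eight
dimensions.

The number nine also occurs in Berkovits' construction, where nine supercharges
close off shell after seven auxiliary fields are added \cite{berk,bbbm,hg}. The
rank of $M_\ep$ is this number seven, and the exceptional subspace in
Lemma~\ref{L1}(i) is of the type used in \cite{bbbm}. The statements are
nevertheless different. With auxiliary fields, those nine supercharges admit a
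superspace. Without them, any nine admit only the standard invariants.

We close with the limits of what has been shown. The theorems concern uniqueness
for a given $\delta_\ep$. They do not establish the existence of $\Ga$, and they
do not determine $\delta_\ep$ and $\Ga$ simultaneously, as \cite{km4} does for
one D-particle through order 4. The expansion in local terms, or the condition
(\ref{short}), is a hypothesis on the effective action that we have not derived
from the path integral. Finally, Theorem \ref{T3} is restricted to commuting
backgrounds. Its extension to non-commuting ones remains open.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: $SO(9)$ spinor algebra}

\paragraph{The closure relation.}
The only Fierz identity needed is the standard one,
\[
\ga^m_{\alpha\beta}\ga^m_{\gamma\delta}+\text{cyclic}
=\delta_{\alpha\beta}\delta_{\gamma\delta}+\text{cyclic},
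\]
with cyclic sums over $\alpha,\beta,\gamma$. Contracting it with
$\ep_\alpha\ep_\beta$ gives
\begin{equation}
P_\ep\equiv\sum_m\ga^m\ep\ep^T\ga^m
=\frac12\big(|\ep|^2-\ds\nu\big)+\ep\ep^T=|\ep|^2-M_\ep .
\label{fierz}
\end{equation}
Since $\ga^{mn}$ and $\ga^{mnp}$ are antisymmetric, (\ref{Q}) gives
\[
Q_\ep^2A=i\nu^m\nabla X_m,\qquad
Q_\ep^2X^m=\big(|\ep|^2\nabla-\nu^nY_n\big)X^m .
\]
For the fermion we use
$Q_\ep\nabla X_m=-i\ep\ga^m\nabla\Theta+iY_m\,\ep\Theta$ and find
\begin{align}
Q_\ep^2\Theta
&=P_\ep\nabla\Theta+\big(\ga^mP_\ep-\ga^m\ep\ep^T-\ep\ep^T\ga^m\big)Y_m\Theta
\nonumber\\
&=\big(|\ep|^2\nabla-\nu^mY_m\big)\Theta-M_\ep\cD\Theta .
\end{align}
The second line follows from (\ref{fierz}) and
$\ga^m\ds\nu=2\nu^m-\ds\nu\ga^m$. Together these formulas give (\ref{closure}).

\paragraph{The Hopf fibration.}
For a unit vector $e\in S^8$, let $L_e$ be the $+1$ eigenspace of $\ds e$. It
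has dimension 8, and $L_e^\perp=L_{-e}$. Let $\ep$ be a unit spinor. Applying
(\ref{fierz}) to $\ep$ gives $\ds\nu(\ep)\ep=\ep$. Hence $|\nu(\ep)|=1$ and
$\ep\in L_{\nu(\ep)}$. Conversely, $\ep\in L_e$ implies $e\cdot\nu(\ep)=1$, so
$\nu(\ep)=e$. Thus each non-zero spinor lies in exactly one $L_e$, and $\nu$ is
the Hopf map $S^{15}\to S^8$.

By (\ref{Meps}), $M_\ep$ is the orthogonal projector onto the seven-dimensional
space
\[
H_\ep=L_{\nu(\ep)}\cap\ep^\perp .
\]
The spinors $\ga^m\ep$ are orthonormal. So by (\ref{fierz}) the kernel of
$M_\ep$ is
\[
V_\ep=\{\ds a\ep:a\in\R^9\}=L_{-\nu(\ep)}\oplus\R\ep .
\]
We shall use the following fact:
\begin{equation}
\text{a real subspace $U$ meets every $L_e$ non-trivially}
\iff\dim U\ge9 .
\label{nine}
\end{equation}
If $\dim U\ge9$, the intersection is non-trivial because $9+8>16$. Conversely,
if $U$ meets every $L_e$, then $\nu$ maps the unit sphere of $U$ smoothly onto
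$S^8$. By Sard's theorem that sphere has dimension at least 8.

\paragraph{Proof of Lemma \ref{L1} in case (a).}
Let $\Sigma$ be the unit sphere of $W$. It is connected, and
$\nu(\Sigma)=S^8$ by (\ref{nine}).

(i) For unit spinors, $u\in V_\ep$ is equivalent to $\ep\in V_u$. So a unit
spinor $u$ lies in $Z$ exactly when $W\subset V_u$. Since $\dim V_u=9$, this
means $W=V_u$. In that case $W^\perp=H_u$ lies in a unique $L_e$, and $u$ is its
unit normal in $L_e$. Thus $W$ determines $u$ up to sign, and $Z=\R u$.

(ii) The restrictions of the $M_\ep$ to $U$ are commuting hermitian operators.
Hence $U$ is spanned by common eigenvectors. On such a vector the eigenvalue of
$M_\ep$ is 0 or 1. It depends continuously on $\ep\in\Sigma$, so it is constant.
If it were 1, the vector would lie in the complexifications of both $L_e$ and
$L_{-e}$, which is impossible. So it is 0.

(iii) Taking real and imaginary parts, we may assume that $R$ and $R'$ are real.
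The equation $RM_\ep=M_\ep R'$ shows that $R$ preserves each $H_\ep$. The
characteristic polynomial of $R|_{H_\ep}$ is continuous in $\ep$ and divides
that of $R$. It is therefore constant on $\Sigma$. It has degree 7, and hence a
real root $\lambda$. So $\ker(R-\lambda)$ meets every $H_\ep$, and thus every
$L_e$. By (\ref{nine}) this kernel has dimension at least 9, and the image $U$
of $R-\lambda$ has dimension at most 7.

Suppose that $(R-\lambda)M_\ep\ne0$ for some $\ep\in\Sigma$. This expression is
polynomial in $\ep$, so it is then non-zero on a dense subset of $\Sigma$. For
each $\ep$ in that subset, $U$ meets $H_\ep\subset L_{\nu(\ep)}$ non-trivially.
The image under $\nu$ of the unit sphere of $U$ is therefore dense in $S^8$.
Being compact, it is all of $S^8$. By (\ref{nine}), $\dim U\ge9$, a
contradiction.

Hence $R=\lambda$ on $\sum_\ep H_\ep=Z^\perp$, that is, $R\Pi=\lambda\Pi$. The
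same argument applied to the transposed equation gives $\Pi R'=\lambda'\Pi$.
Finally, $RM=MR'$ forces $\lambda'=\lambda$.

(iv) Both conditions are linear with real coefficients, so we may take $a_0$
and $a$ real. The eigenvalues of $\sigma$ are $a_0\pm|a|$. Thus a non-zero
$\sigma$ is either invertible or a multiple of $1-\ds e$, with kernel $L_e$. In
particular its rank is at least 8. Since $\dim Z\le1$, the condition
$\Pi\sigma\Pi=0$ would limit the rank to 2, so it forces $\sigma=0$.

Now let $\Pi\sigma W=0$. If $Z=0$, the kernel of $\sigma$ has dimension at least
9, so $\sigma=0$. If $Z=\R u$, then $\sigma W\subset\R u$, so $\sigma$ vanishes
on a subspace of $W$ of dimension at least 8. A non-zero $\sigma$ is then a
multiple of $1-\ds e$ with $L_e\subset W=V_u$. Taking orthogonal complements
gives $H_u\subset L_{-e}$. Hence $e=-\nu(u)$, as claimed.

\paragraph{Proof of Lemma \ref{L1} in case (b).}
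The matrices $\ga^{mnpq}$ square to 1, so $Z=0$, which is (i). The matrices
$\ga^{1234}$ and $\ga^{4567}$ anticommute, so their commutator is invertible.
This gives (ii). In (iii) we have $R'=BRB$ for every $B=\ga^{mnpq}$, so $R$
commutes with all products of two such matrices. These products include every
$\ga^{mn}$ up to sign, and the $\ga^{mn}$ generate the full matrix algebra.
Hence $R=R'$ is a scalar. Statement (iv) is immediate because $\Pi=1$ and
$W=\R^{16}$.\qed

\end{document}
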